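# Counting traceless matrices by counting lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carnevale, Shechter and Voll computed the generating function that counts traceless matrices over the finite quotients of a compact discrete valuation ring by image size. We give a short, self-contained proof of their formula by counting in two ways the pairs consisting of a matrix and a lattice in its kernel. Applied to symmetric matrices, the same argument yields the two conjectures stated in their paper.

## 1. Introduction

Let $\mathfrak o$ be a compact discrete valuation ring of any characteristic, with uniformizer $\pi$, field of fractions $K$ and residue field of size $q$. Fix $n\ge1$ and put $t=q^{-s}$.

For $N\ge1$, let $\mathfrak{sl}_n(\mathfrak o/\pi^N)^*$ be the set of traceless $n\times n$ matrices over $\mathfrak o/\pi^N\mathfrak o$ that are nonzero modulo $\pi$. For $N=0$, let it be $\{0\}$. The *image zeta function* of $\mathfrak{sl}_n(\mathfrak o)$ is

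$$
\mathcal P_{n,\mathfrak o}(s)=\sum_{N\ge0}\ \sum_{x\in\mathfrak{sl}_n(\mathfrak o/\pi^N)^*}|\operatorname{im}x|^{-s},
$$

where $x$ acts on $(\mathfrak o/\pi^N\mathfrak o)^n$. All series in this paper are formal power series in $t$.

For $w\in S_n$, let $\ell(w)$ be the number of inversions of $w$, and let $\operatorname{Des}(w)=\{j: w(j)>w(j+1)\}\subseteq\{1,\dots,n-1\}$.

**Theorem 1** (Carnevale–Shechter–Voll [3, Theorem 1.2]). *Put $X_j=q^{n^2-j^2-1}t^{n-j}$. For every $n$ and every $\mathfrak o$,*

$$
\mathcal P_{n,\mathfrak o}(s)=\Bigg(\sum_{w\in S_n}q^{-\ell(w)}\prod_{j\in\operatorname{Des}(w)}X_j\Bigg)\prod_{j=0}^{n-1}\frac{1-q^jt}{1-X_j}.
$$

### The previous proof

The only earlier proof I know is the original one in [3]. It has four stages.

1. It starts from Bender's count [1] of traceless matrices of given rank over $\mathbb F_q$.
2. It counts their traceless lifts with given elementary divisors. This takes a three-case analysis and Stasinski and Voll's count of unrestricted matrices [11].
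3. It rewrites the result in terms of statistics on the hyperoctahedral group $B_n$, using a theorem of Reiner.
4. It proves a factorization of a four-variable generating polynomial on $B_n$, which produces the sum over $S_n$.

### What is new

The proof below uses none of these four stages. It rests on the identity

$$
\mathcal P_{n,\mathfrak o}(s)\sum_{\Lambda}[\mathfrak o^n:\Lambda]^{-s}=\sum_\Lambda q^{-e(\Lambda)}\,[\mathfrak o^n:\Lambda]^{\,n-s}. \tag{1}
$$

Here $\Lambda$ runs over the finite-index submodules of $\mathfrak o^n$, and $e(\Lambda)$ is the least $e\ge 0$ with $\pi^e\mathfrak o^n\subseteq\Lambda$.

Identity (1) is a double count, in which the trace condition merely determines one matrix entry. Both sums in (1) are then evaluated by Gaussian elimination. The sum on the left accounts for the factors $1-q^jt$. In the sum on the right, the permutation $w$ appears as the order of the pivots.

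The complete proof is in Sections 2 and 3. It uses only basic linear algebra over $\mathfrak o$, with no $q$-binomial identities and no case distinctions. Section 4, which is not needed for Theorem 1, deduces Conjectures 3.7 and 4.7 of [3].

### Credit for the ingredients

The double count is a matrix version of Gauss's identity $\sum_{d\mid m}\varphi(d)=m$. Devices of this kind are familiar from Siegel series and related singular series [6, 10], and from rank-metric codes [9].

The lattice counts in Section 2 are classical. Formula (3) can be found in [7]. Lemma 2 is an elementary form of the decomposition of the set of lattices into Iwahori orbits. The generating function it leads to appears in [5, 8]; see also [4, §2]. We prove both counts in full.

## 2. Lattices

A *lattice* in a free $\mathfrak o$-module of finite rank is a submodule of finite index. It is free of the same rank. Let $e_1,\dots,e_n$ be the standard basis of $\mathfrak o^n$. For a lattice $\Lambda\subseteq\mathfrak o^n$, let $v_k(\Lambda)$ be the least valuation of the $k$-th coordinate of a vector in $\Lambda$.

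### Eliminating one coordinate

Fix $k$ and put $M=\bigoplus_{i\ne k}\mathfrak oe_i$. Given $\Lambda$, set $a=v_k(\Lambda)$ and $\Lambda'=\Lambda\cap M$. Then

$$
\Lambda=\mathfrak o\,(\pi^ae_k+y)\oplus\Lambda',\qquad [\mathfrak o^n:\Lambda]=q^a\,[M:\Lambda'], \tag{2}
$$

for some $y\in M$, unique modulo $\Lambda'$. Conversely, any $a\ge0$, any lattice $\Lambda'\subseteq M$ and any class $y\in M/\Lambda'$ arise from exactly one $\Lambda$.

Write $Z_n(s)=\sum_{\Lambda}[\mathfrak o^n:\Lambda]^{-s}$. There are $[M:\Lambda']$ choices for $y$, so $Z_n(s)=Z_{n-1}(s-1)/(1-q^{-s})$. Since $Z_0=1$, this gives

$$
Z_n(s)=\prod_{j=0}^{n-1}\frac1{1-q^jt}. \tag{3}
$$

### Eliminating with pivoting

Order pairs of integers lexicographically. The *pivot* of $\Lambda$ is the smallest of the pairs $(v_k(\Lambda),k)$. Eliminate that coordinate $k$ and repeat with $\Lambda'\subseteq M$, letting the remaining coordinates keep their numbers. This gives successive pivots

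$$
(\lambda_1,w(1)),\ \dots,\ (\lambda_n,w(n)),
$$

where $w\in S_n$ and $\lambda\in\mathbb Z_{\ge0}^n$. We call $(w,\lambda)$ the *label* of $\Lambda$.

Call a pair $(w,\lambda)\in S_n\times\mathbb Z_{\ge0}^n$ *admissible* if $(\lambda_1,w(1))<\dots<(\lambda_n,w(n))$. Equivalently,

$$
\lambda_1\le\dots\le\lambda_n,\qquad\text{and}\qquad\lambda_j<\lambda_{j+1}\ \text{ for all } j\in\operatorname{Des}(w).
$$

**Lemma 2.**

(a) *If $\Lambda$ has label $(w,\lambda)$, then $\Lambda=\bigoplus_i\pi^{\lambda_i}\mathfrak o\,b_i$ for some basis $b_1,\dots,b_n$ of $\mathfrak o^n$.*

(b) *Every label is admissible. The number of lattices with a given admissible label $(w,\lambda)$ is*

$$
q^{\sum_{1\le i<j\le n}(\lambda_j-\lambda_i)\,-\,\ell(w)}.
$$

*Proof.* We use induction on $n$, the case $n=1$ being clear. The induction hypothesis applies to $M$ once its coordinates are renumbered in order, which does not affect inversions or descents. Put $(a,k)=(\lambda_1,w(1))$ and

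$$
U=\bigoplus_{i<k}\pi^{a+1}\mathfrak oe_i\ \oplus\ \bigoplus_{i>k}\pi^{a}\mathfrak oe_i\ \subseteq M.
$$

The lattice (2) has pivot $(a,k)$ if and only if $(v_i(\Lambda),i)>(a,k)$ for all $i\ne k$. This means that its projection $\mathfrak oy+\Lambda'$ to $M$ lies in $U$, that is,

$$
\Lambda'\subseteq U\qquad\text{and}\qquad y\in U.
$$

(a) Since $y\in U\subseteq\pi^aM$, the vector $b_1=e_k+\pi^{-a}y$ lies in $\mathfrak o^n$. We have $\mathfrak o^n=\mathfrak ob_1\oplus M$ and $\Lambda=\pi^a\mathfrak ob_1\oplus\Lambda'$. Now apply the induction hypothesis to $\Lambda'\subseteq M$.

(b) Let $\Lambda'\subseteq M$ have successive pivots $(\lambda_2,w(2)),\dots,(\lambda_n,w(n))$. The condition $\Lambda'\subseteq U$ says that $(v_i(\Lambda'),i)>(a,k)$ for all $i\neq k$. By the definition of the pivot of $\Lambda'$, this is equivalent to $(\lambda_2,w(2))>(\lambda_1,w(1))$. If it fails, $\Lambda'$ gives no lattice with label $(w,\lambda)$. If it holds, the number of such lattices is the number of classes $y\in U/\Lambda'$, namely

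$$
\frac{[M:\Lambda']}{[M:U]}=\frac{q^{\lambda_2+\dots+\lambda_n}}{q^{(n-1)a+(k-1)}}=q^{\sum_{j>1}(\lambda_j-\lambda_1)-(k-1)}.
$$

Finally, $k-1$ is the number of $j>1$ with $w(j)<w(1)$. Both assertions follow by induction. ∎

## 3. Proof of Theorem 1

**Step 1: merge the levels.** Let $\mathcal T$ be the group of traceless $n\times n$ matrices with entries in $K/\mathfrak o$. Each $x\in\mathcal T$ defines a homomorphism $\mathfrak o^n\to(K/\mathfrak o)^n$, whose kernel is a lattice.

Multiplication by $\pi^{-N}$ identifies $\mathfrak o/\pi^N\mathfrak o$ with $\pi^{-N}\mathfrak o/\mathfrak o$. It therefore identifies $\mathfrak{sl}_n(\mathfrak o/\pi^N)^*$ with the set of elements of $\mathcal T$ whose annihilator is exactly $\pi^N\mathfrak o$, and it preserves image sizes. Hence

$$
\mathcal P_{n,\mathfrak o}(s)=\sum_{x\in\mathcal T}[\mathfrak o^n:\ker x]^{-s}.
$$

**Step 2: count pairs.** Sum $[\mathfrak o^n:\Lambda]^{-s}$ over all pairs $(x,\Lambda)$, where $x\in\mathcal T$ and $\Lambda$ is a lattice contained in $\ker x$. There are finitely many pairs for each value of the index. Since $\ker x\cong\mathfrak o^n$, the pairs with a given $x$ contribute $[\mathfrak o^n:\ker x]^{-s}Z_n(s)$. Thus

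$$
\mathcal P_{n,\mathfrak o}(s)\,Z_n(s)=\sum_\Lambda\#\{x\in\mathcal T:x\Lambda=0\}\;[\mathfrak o^n:\Lambda]^{-s}. \tag{4}
$$

**Step 3: count the matrices that kill a lattice.** Let $\Lambda$ have label $(w,\lambda)$, and write $|\lambda|=\sum_i\lambda_i$. Let $g\in\mathrm{GL}_n(\mathfrak o)$ have as its columns the basis from Lemma 2(a). The map $x\mapsto z=g^{-1}xg$ permutes $\mathcal T$. We have $x\Lambda=0$ if and only if, for each $j$, the entries in column $j$ of $z$ lie in $\pi^{-\lambda_j}\mathfrak o/\mathfrak o$, a group of order $q^{\lambda_j}$.

Choose all entries other than $z_{nn}$ freely in these groups. The trace condition forces $z_{nn}=-\sum_{j<n}z_{jj}$. This element automatically lies in $\pi^{-\lambda_n}\mathfrak o/\mathfrak o$, because $\lambda_n$ is the largest of the $\lambda_j$. Therefore

$$
\#\{x\in\mathcal T:x\Lambda=0\}=q^{\,n|\lambda|-\lambda_n}. \tag{5}
$$

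As $[\mathfrak o^n:\Lambda]=q^{|\lambda|}$ and $e(\Lambda)=\lambda_n$, this proves (1).

**Step 4: sum the geometric series.** By (4), (5) and Lemma 2(b),

$$
\mathcal P_{n,\mathfrak o}(s)\,Z_n(s)=\sum_{(w,\lambda)\text{ admissible}}q^{-\ell(w)}\;q^{\sum_{1\le i<j\le n}(\lambda_j-\lambda_i)+n|\lambda|-\lambda_n}\;t^{|\lambda|}.
$$

Put $r_0=\lambda_1$ and $r_j=\lambda_{j+1}-\lambda_j$ for $1\le j<n$. Admissibility says that $r_j\ge0$ for all $j$, and that $r_j\ge1$ for $j\in\operatorname{Des}(w)$. Moreover,

$$
\lambda_n=\sum_{j=0}^{n-1}r_j,\qquad|\lambda|=\sum_{j=0}^{n-1}(n-j)r_j,\qquad\sum_{1\le i<j\le n}(\lambda_j-\lambda_i)=\sum_{j=0}^{n-1}j(n-j)r_j.
$$

Since $j(n-j)+n(n-j)-1=n^2-j^2-1$, the summand equals $q^{-\ell(w)}\prod_jX_j^{r_j}$. Summing over $r_0,\dots,r_{n-1}$ gives

$$
\mathcal P_{n,\mathfrak o}(s)\,Z_n(s)=\frac{\sum_{w\in S_n}q^{-\ell(w)}\prod_{j\in\operatorname{Des}(w)}X_j}{\prod_{j=0}^{n-1}(1-X_j)}.
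$$

Dividing by (3) proves Theorem 1. ∎

## 4. Symmetric matrices and two conjectures

Define $\mathcal S_{n,\mathfrak o}(s)$ in the same way as $\mathcal P_{n,\mathfrak o}(s)$, with symmetric matrices in place of traceless ones. Put

$$
Y_j=q^{\binom{n+1}2-\binom{j+1}2}\,t^{n-j}.
$$

**Theorem 3.** *For every $n$ and every $\mathfrak o$,*

$$
\mathcal S_{n,\mathfrak o}(s)=\Bigg(\sum_{w\in S_n}q^{-\ell(w)}\prod_{j\in\operatorname{Des}(w)}Y_j\Bigg)\prod_{j=0}^{n-1}\frac{1-q^jt}{1-Y_j}.
$$

*Proof.* Steps 1 and 2 are unchanged. In Step 3 use the map $x\mapsto z=g^{\mathsf T}xg$, which permutes the symmetric matrices over $K/\mathfrak o$. Then $x\Lambda=0$ if and only if $z_{ij}=z_{ji}\in\pi^{-\lambda_i}\mathfrak o/\mathfrak o$ for all $i\le j$. So the exponent in (5) becomes

$$
\sum_{i=1}^n(n-i+1)\lambda_i=\sum_{j=0}^{n-1}\binom{n-j+1}2r_j.
$$

Since $j(n-j)+\binom{n-j+1}2=\binom{n+1}2-\binom{j+1}2$, Step 4 goes through with $Y_j$ in place of $X_j$. ∎

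For $\mathfrak o$ of characteristic zero, $\mathcal S_{n,\mathfrak o}(s)$ is the representation zeta function of the nilpotent group $H_n(\mathfrak o)$ of Stasinski and Voll [11, Proposition 2.18 and (3.1)]. They gave a different, product formula for it [11, Theorem B]. With this identification, Theorem 3 proves **Conjecture 4.7 of [3]**.

The other conjecture concerns the group $B_n$ of permutations $w$ of $\{-n,\dots,n\}$ with $w(-i)=-w(i)$. For $w\in B_n$, let $\ell(w)$ be the Coxeter length and put $\operatorname{Des}(w)=\{0\le j<n:w(j)>w(j+1)\}$. The *odd length* of $w$ is

$$
L(w)=\tfrac12\,\#\{(i,j):-n\le i<j\le n,\ w(i)>w(j),\ i\not\equiv j \bmod 2\}.
$$

**Corollary 4** (Conjecture 3.7 of [3]). *With $q$ and $t$ regarded as indeterminates,*

$$
\sum_{w\in B_n}(-1)^{\ell(w)}q^{-L(w)}\prod_{j\in\operatorname{Des}(w)}Y_j=\Bigg(\sum_{w\in S_n}q^{-\ell(w)}\prod_{j\in\operatorname{Des}(w)}Y_j\Bigg)\prod_{j=0}^{n-1}(1-q^jt).
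$$

In the notation of [3], $\prod_{j\in\operatorname{Des}(w)}Y_j=q^{(\sigma_B+\operatorname{rmaj})(w)/2}\,t^{\operatorname{rmaj}(w)}$.

*Proof.* We use two published results. Stasinski and Voll [11, Theorem C] give explicit polynomials $f_{H_n,I}$ such that, for $\mathfrak o$ of characteristic zero,

$$
\mathcal S_{n,\mathfrak o}(s)=\sum_{I\subseteq\{0,\dots,n-1\}}f_{H_n,I}(q^{-1})\prod_{j\in I}\frac{Y_j}{1-Y_j}.
$$

Brenti and Carnevale [2, Theorem 5.4], confirming [11, Conjecture 1.6], proved that

$$
f_{H_n,I}(q^{-1})=\sum_{w\in B_n,\ \operatorname{Des}(w)\subseteq I}(-1)^{\ell(w)}q^{-L(w)}.
$$

Substitute the second formula into the first and, for each $w$, sum over $I\supseteq\operatorname{Des}(w)$. This shows that the left side of the corollary equals $\mathcal S_{n,\mathfrak o}(s)\prod_{j=0}^{n-1}(1-Y_j)$. By Theorem 3, so does the right side. Taking $\mathfrak o=\mathbb Z_p$, the two sides agree whenever $q$ is a prime. Hence they agree as elements of $\mathbb Z[q^{\pm1},t]$. ∎

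## References

[1] E. A. Bender, *On Buckhiester's enumeration of $n\times n$ matrices*, J. Combin. Theory Ser. A 17 (1974), 273–274.

[2] F. Brenti and A. Carnevale, *Proof of a conjecture of Klopsch–Voll on Weyl groups of type A*, Trans. Amer. Math. Soc. 369 (2017), 7531–7547.

[3] A. Carnevale, S. Shechter and C. Voll, *Enumerating traceless matrices over compact discrete valuation rings*, Israel J. Math. 227 (2018), 957–986. Numbering follows arXiv:1709.02717.

[4] G. Chinta, N. Kaplan and S. Koplewitz, *The cotype zeta function of $\mathbb Z^d$*, arXiv:1708.08547.

[5] M. du Sautoy and A. Lubotzky, *Functional equations and uniformity for local zeta functions of nilpotent groups*, Amer. J. Math. 118 (1996), 39–90.

[6] Y. Kitaoka, *Dirichlet series in the theory of Siegel modular forms*, Nagoya Math. J. 95 (1984), 73–84.

[7] A. Lubotzky and D. Segal, *Subgroup Growth*, Progress in Mathematics 212, Birkhäuser, 2003.

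[8] V. M. Petrogradsky, *Multiple zeta functions and asymptotic structure of free abelian groups of finite rank*, J. Pure Appl. Algebra 208 (2007), 1137–1158.

[9] A. Ravagnani, *Rank-metric codes and their duality theory*, Des. Codes Cryptogr. 80 (2016), 197–216.

[10] F. Sato, *Fourier coefficients of Eisenstein series of $GL_n$, local densities of square matrices and subgroups of finite abelian groups*, Comment. Math. Univ. St. Pauli 54 (2005), 33–48.

[11] A. Stasinski and C. Voll, *Representation zeta functions of nilpotent groups and generating functions for Weyl groups of type B*, Amer. J. Math. 136 (2014), 501–550.
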